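\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\trep}{\mathtt{trep}}
\newcommand{\iss}{\mathtt{iss}}
\newcommand{\Null}{\mathtt{Null}}
\newcommand{\BS}{\mathtt{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vtx}[1]{*+[o][F-]{\scriptscriptstyle #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Flatness of Brauer-Severi Fibrations\\ and Freeness of Smooth Orders}
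\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Brauer-Severi fibration of a Cayley-Hamilton smooth order is flat over a point if and only if the order is a free module over its center at that point, and if and only if the fiber has the generic dimension. The proof yields the local quiver settings of the flat locus and corrects the list of Bocklandt, Symens and Van de Weyer. We then show that every maximal order containing a smooth order is smooth, and that the flat locus of such an order is the whole smooth locus of its center. Finally, we determine the irreducible components and the multiplicities of every fiber over the flat locus, including the non-toric ones.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\CC$ of characteristic zero, a normal affine variety $X$ with coordinate ring $C$, and a central simple algebra $\Sigma$ of degree $n$ over the function field of $X$. Let $A$ be a $C$-order in $\Sigma$. The representations $\phi:A\to M_n(\CC)$ that respect the reduced trace form an affine $\GL_n$-scheme $\trep_nA$. By Procesi \cite{Procesi}, its quotient is $X$, and $A$ is the algebra of equivariant maps from $\trep_nA$ to $M_n(\CC)$. Van den Bergh's \emph{Brauer-Severi scheme} \cite{VdB} is the orbit space
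$$\BS(A)=\{(\phi,u)\in\trep_nA\times\CC^n\mid \phi(A)u=\CC^n\}/\GL_n .$$
It comes with a projective morphism
$$\pi:\BS(A)\to X$$
whose fibers over the Azumaya locus are $\PP^{n-1}$. The order is called \emph{smooth} if $\trep_nA$ is smooth, and then $\BS(A)$ is a smooth variety. The \emph{flat locus} is the open set of points of $X$ over which $\pi$ is flat.

Artin \cite{Artin} described the fibers of $\pi$ for maximal orders over discrete valuation rings. Le Bruyn \cite{LBmodels} proved that $\pi$ is flat for smooth maximal orders over surfaces, and asked when it is flat in general and what its fibers are. The closest work to ours is that of Bocklandt, Symens and Van de Weyer \cite{BSV}. They characterize the flat locus of a smooth order by cofreeness of the local quiver setting and list these settings, using the classification in \cite{BV}. They also describe the components of the flat fibers whose local dimension vector is $\mathbf 1$, which are toric.

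We strengthen these results in three ways. First, the flat locus has a description that involves neither quivers nor $\BS(A)$: \emph{it is the locus where $A$ is locally free over $C$} (Theorem \ref{main}). Second, it can always be made as large as possible. Every maximal order containing a smooth order is smooth (Theorem \ref{over}), and \emph{the flat locus of a smooth maximal order is the smooth locus of $X$} (Theorem \ref{maximal}). This extends Le Bruyn's flatness theorem to all dimensions. Besides $\PP^{n-1}$ and Artin's fibers, only one further type of flat fiber occurs for these orders. Third, we find the components and multiplicities of all flat fibers of all smooth orders (Theorem \ref{fibers}). In particular, a flat fiber is reduced exactly when its local dimension vector is $\mathbf 1$.

Two statements in the arXiv version of \cite{BSV} need to be amended. The dimension formula \cite[Theorem 4]{BSV}, on which the proof of the flatness criterion there rests, fails in general, and the list \cite[Theorem 5]{BSV} contains settings that are not flat; see Remark \ref{errors}. The criterion itself is true, and the shapes in our list all come from that paper. We use neither the classification of cofree settings nor Popov's conjecture for quivers. For results on the dimensions, pavings and cohomology of these fibers and of related moduli spaces, see \cite{LBS,ER,Reineke}.

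Section \ref{prelim} collects the background. Section \ref{flat} determines the flat locus, Section \ref{max} treats maximal orders, and Section \ref{fib} describes the fibers. From now on $A$ is a smooth order unless we say otherwise, points are closed points, and fibers and nullcones carry their scheme structure.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and Notations}

A \emph{quiver setting} $(Q,\alpha)$ is a finite quiver together with a dimension $\alpha(v)\geq1$ for each vertex $v$. We write $t(a)$ and $h(a)$ for the tail and head of an arrow, $\varepsilon_v$ for the dimension vector of the trivial simple representation $S_v$ at $v$, and $\mathbf 1=\sum_v\varepsilon_v$. The Euler form is
$$\chi(\beta,\beta')=\sum_v\beta(v)\beta'(v)-\sum_a\beta(t(a))\beta'(h(a)).$$
The group $\GL(\alpha)=\prod_v\GL_{\alpha(v)}$ acts on the representation space $\rep(Q,\alpha)$ with quotient $\iss(Q,\alpha)$. The fiber over $0$ is the nullcone $\Null(Q,\alpha)$, whose points are the nilpotent representations.

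\begin{defn}\mbox{}
\begin{itemize}
\item A vertex $v$ is \emph{thin} if $\alpha(v)=1$ and \emph{thick} otherwise. A \emph{thin loop} is a loop at a thin vertex.
\item A path is \emph{quasiprimitive} if it visits each vertex $v$ at most $\alpha(v)$ times, both end points being counted.
\item A setting is \emph{simple} if it has a simple representation. It is \emph{cofree} if $\CC[\rep(Q,\alpha)]$ is free over the invariants or, equivalently, if the quotient map is flat.
\item A \emph{connected sum} of two settings is obtained by identifying a thin vertex of one with a thin vertex of the other.
\end{itemize}
\end{defn}

The quotient map of a connected sum is the product of the quotient maps of its summands. Let $A_{wv}$ be the module of equivariant maps $\rep(Q,\alpha)\to\Hom(\CC^{\alpha(v)},\CC^{\alpha(w)})$. For a simple setting it has rank $\alpha(v)\alpha(w)$ over the invariants.

\begin{theorem}[Le Bruyn and Procesi \cite{LBP}]\label{lbp}
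The invariants are generated by traces of oriented cycles, and $A_{wv}$ is generated by the paths from $v$ to $w$. The setting $(Q,\mathbf 1)$ is simple if and only if $Q$ is strongly connected. If $\alpha\neq\mathbf 1$, then $(Q,\alpha)$ is simple if and only if $Q$ is strongly connected, is not an oriented cycle, and for all $v$
\begin{equation}\label{simple}
\alpha(v)\leq\sum_{h(a)=v}\alpha(t(a)),\qquad \alpha(v)\leq\sum_{t(a)=v}\alpha(h(a)).
\end{equation}
\end{theorem}

\subsection{The \'Etale Local Structure}\label{local}

The closed orbit in $\trep_nA$ over $p\in X$ consists of semisimple modules $\bigoplus_vT_v^{\oplus\alpha(v)}$. Put $\gamma(v)=\dim T_v$, so that $n=\sum_v\alpha(v)\gamma(v)$. The stabilizer is $\GL(\alpha)$. The normal space to the orbit is a subquotient of a sum of copies of $M_n(\CC)$, so its non-trivial irreducible summands are of the form $\Hom(\CC^{\alpha(v)},\CC^{\alpha(w)})$ or $\mathfrak{sl}_{\alpha(v)}$. Hence it agrees, up to trivial summands, with $\rep(Q,\alpha)$ for a quiver $Q$ that is unique up to thin loops. We call $(Q,\alpha)$ the \emph{local setting} and $(Q,\alpha,\gamma)$ the \emph{local data} of $p$. Luna's slice theorem \cite{Luna} gives the following.

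\begin{theorem}[Le Bruyn \cite{LBlocal,LBmodels}]\label{slice}
The setting $(Q,\alpha)$ is simple. After multiplication by suitable affine spaces with trivial action, the maps
$$\trep_nA\to X\qquad\text{and}\qquad \GL_n\times^{\GL(\alpha)}\rep(Q,\alpha)\to\iss(Q,\alpha)$$
are equivariantly isomorphic over \'etale neighborhoods of $p$ and $0$. Here $A$ corresponds to
$$A(Q,\alpha,\gamma)=\bigoplus_{v,w}A_{wv}\otimes\Hom(\CC^{\gamma(v)},\CC^{\gamma(w)}),$$
whose scheme of trace preserving representations is the bundle above. The scheme $\BS(A)$ corresponds to the space of $\GL(\alpha)$-orbits of pairs $(V,u)$, where $V\in\rep(Q,\alpha)$ and $u$ is a generating system of $V$ with $\gamma(v)$ vectors at each vertex $v$.
\end{theorem}

Flatness of $\pi$, its fiber, smoothness of $X$, and freeness or reflexivity of $A$ at $p$ can therefore be read off from the local data.

Now take a semisimple point $\bigoplus_iV_i^{\oplus m_i}$ of $\rep(Q,\alpha)$, with $V_i$ of dimension vector $\beta_i$. By \cite{LBP}, its local data have a vertex $i$ of dimension $m_i$ for each $V_i$, with
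\begin{equation}\label{arrows}
\delta_{ij}-\chi(\beta_i,\beta_j)\ \text{ arrows from $i$ to $j$},\qquad \gamma'(i)=\sum_v\beta_i(v)\gamma(v).
\end{equation}
We call these settings the \emph{local settings of $(Q,\alpha)$}. They are simple and include $(Q,\alpha)$ itself. Scaling a representation does not change its local data. So, up to thin loops, all these data occur in every neighborhood of $p$, and a local setting of a local setting is again a local setting.

\subsection{Products of Matrices}

Let $\mu:M_d(\CC)^r\to M_d(\CC)$ send $(B_1,\dots,B_r)$ to $B_r\cdots B_1$. This map is smooth at every tuple with at most one singular matrix. For $e=(e_1,\dots,e_r)$ with non-negative entries and sum $c\leq d$, let $W_e$ be the set of tuples such that $B_i\cdots B_1$ has corank $e_1+\dots+e_i$ for all $i$. We need an elementary count; the fibers of $\mu$ are studied in depth in \cite{LR}.

\begin{lemma}\label{products}
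The map from $W_e$ to the matrices of corank $c$ is a fiber bundle with irreducible fibers of dimension $(r-1)d^2+\sum_{i<j}e_ie_j$. At a general point of each fiber, $B_i$ has corank $e_i$. Moreover $\sum_{i<j}e_ie_j\leq\binom c2$, with equality if and only if all $e_i\leq1$.
\end{lemma}
\begin{proof}
Choose the matrices one after another. The condition on $B_i$ is that it has a kernel of dimension $e_i$ on a given subspace of codimension $e_1+\dots+e_{i-1}$. This condition is irreducible of codimension $e_i(e_1+\dots+e_i)$, and a general solution has corank $e_i$. So $W_e$ is irreducible of codimension $c^2-\sum_{i<j}e_ie_j$. The group $\GL_d\times\GL_d$ acts at the two ends of the product. It is transitive, with connected stabilizers, on the matrices of corank $c$, which have codimension $c^2$. This proves the first two claims. The last follows from $2\sum_{i<j}e_ie_j=c^2-\sum_ie_i^2$.
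\end{proof}

\section{The Flat Locus of the Brauer-Severi Fibration}\label{flat}

We begin with the corrected form of \cite[Theorem 4]{BSV}. Let $\Null^\gamma\subseteq\Null(Q,\alpha)$ be the open subscheme on which, at each vertex $v$, the images of the incoming arrows span a subspace of codimension at most $\gamma(v)$.

\begin{theorem}\label{dimension}
Let $(Q,\alpha,\gamma)$ be the local data of $p$. The irreducible components of $\pi^{-1}(p)$ correspond bijectively to those of $\Null^\gamma$, with the same multiplicities, and
$$\dim\pi^{-1}(p)=\dim\Null^\gamma+n-\dim\GL(\alpha).$$
\end{theorem}
\begin{proof}
A system $u$ generates a nilpotent representation $V$ if and only if it spans $V$ modulo the images of the arrows. So the generating pairs $(V,u)$ with $V$ nilpotent form an open subscheme of $\Null(Q,\alpha)\times\CC^n$ whose projection has image $\Null^\gamma$. This subscheme is a principal $\GL(\alpha)$-bundle over $\pi^{-1}(p)$. Smooth surjections with irreducible fibers preserve components and multiplicities.
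\end{proof}

\begin{defn}
Let $Z(d,r)$ be the oriented cycle with $r\geq1$ vertices, all of dimension $d$. The \emph{blocks} are the following settings.
\begin{itemize}
\item $\I_r=Z(1,r)$.
\item $\II_{d,r}$, for $d\geq2$, is $Z(d,r)$ together with a thin vertex, joined to one vertex of the cycle by one arrow in each direction.
\item $\III_{d,r}$, for $d,r\geq2$, is $Z(d,r)$ with one vertex split into two vertices of dimensions $1$ and $d-1$. Each of the two has one arrow from the predecessor and one arrow to the successor.
\item $\IV_{r,s}$ consists of $Z(2,r)$ and $Z(2,s)$, glued in one vertex.
\end{itemize}
A setting is \emph{admissible} if it is a block $\IV_{r,s}$, or arises from a single thin vertex by repeated connected sums with blocks of types $\I$, $\II$ and $\III$.
\end{defn}

We also need a family that is not admissible. For $r\geq2$, let $\E_r$ be obtained from $Z(2,r)$ by making one vertex thin and doubling its two arrows.
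$$
\II_{d,r}:\vcenter{\xymatrix@R=.7pc@C=1pc{
&&\vtx{d}\ar@{.>}[dd]\\
\vtx{1}\ar@/^/[r]&\vtx{d}\ar@/^/[l]\ar[ur]&\\
&&\vtx{d}\ar[ul]}}
\qquad
\III_{d,r}:\vcenter{\xymatrix@R=.7pc@C=1pc{
\vtx{d}\ar@{.>}[rr]&&\vtx{d}\ar[dl]\ar@/^/[ddl]\\
&\vtx{1}\ar[ul]&\\
&\vtx{d-1}\ar@/^/[uul]&}}
\qquad
\E_r:\vcenter{\xymatrix@R=1.2pc@C=1pc{
\vtx{2}\ar@{.>}[rr]&&\vtx{2}\ar@{=>}[dl]\\
&\vtx{1}\ar@{=>}[ul]&}}
$$

\begin{theorem}\label{main}
For a smooth order $A$ and a point $p\in X$, the following are equivalent.
\begin{enumerate}
\item[(1)] $p$ lies in the flat locus of $\pi$.
\item[(2)] $\dim\pi^{-1}(p)=n-1$.
\item[(3)] $A_p$ is a free $C_p$-module.
\item[(4)] The local setting of $p$ is cofree.
\item[(5)] The local setting of $p$ is admissible.
\end{enumerate}
\end{theorem}

The proof takes three lemmas. The first exhibits two obstructions to both (2) and (3), and the second shows that there are no others. A \emph{fork} is a pair of distinct quasiprimitive paths from a thin vertex $v$ to a thin vertex $w$; necessarily $v\neq w$.

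\begin{lemma}\label{obstruction}
Suppose that the local setting of $p$ contains a fork or has some $\E_r$ as a connected summand. Then $A_p$ is not free and $\dim\pi^{-1}(p)\geq n$. If it contains a fork and $X$ is smooth at $p$, then $A_p$ is not reflexive.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the ideal of $0\in\iss(Q,\alpha)$. We claim that the quasiprimitive paths from $v$ to $w$ are linearly independent in $A_{wv}/\mathfrak mA_{wv}$. Given such a path $\sigma$ of length $l$, take basis vectors $b_0,\dots,b_l$ at the successive vertices of $\sigma$. Let the $i$-th arrow of $\sigma$ send $b_{i-1}$ to $b_i$, and let all other matrix entries vanish. After adding trivial summands we get a nilpotent representation of dimension vector $\alpha$, on which $\mathfrak mA_{wv}$ vanishes. If a linear combination of paths is applied to $b_0$, the coefficient of $b_l$ is the coefficient of $\sigma$. The claim follows.

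\emph{Forks.} For a fork from $v$ to $w$, the rank one module $A_{wv}$ needs two generators at $0$. So $A_p$ is not free. A reflexive module of rank one over a regular local ring is free, which gives the last assertion.

Let $R_v\subseteq\rep(Q,\alpha)$ be the open set of representations generated by their space at $v$. By \cite{King}, $R_v$ is a principal $\GL(\alpha)/\CC^*$-bundle over a variety $H$ that is projective over $\iss(Q,\alpha)$. The map $H\to\iss(Q,\alpha)$ is an isomorphism over the simple representations. Suppose that its fiber over $0$ is finite. Then it is an isomorphism near $0$, by Zariski's main theorem. The elements of $A_{wv}$ are sections of a line bundle on $H$, and they generate it. So near $0$ the torsion-free rank one module $A_{wv}$ maps onto an invertible module, and is therefore invertible. This is a contradiction. Hence the nilpotent representations in $R_v$ form a set of dimension at least $\dim\GL(\alpha)$. They lie in $\Null^\gamma$, and Theorem \ref{dimension} gives $\dim\pi^{-1}(p)\geq n$.

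\emph{The summand $\E_r$.} Let $v$ be the successor of the thin vertex of $\E_r$. There are five quasiprimitive paths from $v$ to itself, namely the trivial path and four cycles. As $A_{vv}$ has rank four, it is not free at $0$.

A simple representation of $Q$ restricts to a simple representation $V'$ of the other summand. Consider $V'\oplus\bigoplus_wS_w^{\oplus2}$, where $w$ runs over the thick vertices of $\E_r$. By \eqref{arrows}, its local setting is $\E_r$ up to thin loops. By semicontinuity of the fiber dimension we may thus assume that $(Q,\alpha)=\E_r$. A representation is then a tuple of $2\times2$ matrices $B_1,\dots,B_r$, where the columns of $B_1$ are the arrows leaving the thin vertex. Require that $B_1$ and $B_2$ have rank one, that $B_2B_1=0$, and that the other $B_i$ are invertible. This defines a subset of $\Null^\gamma$ of dimension $5+4(r-2)=\dim\GL(\alpha)$. We conclude by Theorem \ref{dimension}.
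\end{proof}

\begin{lemma}\label{classification}
Let $(Q,\alpha)$ be simple. If none of its local settings contains a fork or has a connected summand $\E_r$, then $(Q,\alpha)$ is admissible.
\end{lemma}
\begin{proof}
We use induction on $\sum_v\alpha(v)^2$. If $\alpha=\mathbf 1$, only Step 3 is needed.

\emph{Step 1: the shape of the thick part.} Let $V$ be the representation of dimension vector $\mathbf 1$ with all arrows equal to $1$. It is simple. Let $Q^+$ be the local setting of $V\oplus\bigoplus_vS_v^{\oplus(\alpha(v)-1)}$. By \eqref{arrows}, $Q^+$ consists of a thin vertex $*$ and the full subquiver of $Q$ on the thick vertices, with all dimensions lowered by one. If a thick vertex $v$ has $i$ incoming and $o$ outgoing arrows in $Q$, then $Q^+$ has $i-1$ arrows $*\to v$ and $o-1$ arrows $v\to *$. By induction $Q^+$ is admissible.

Let $K$ be a connected component of the full subquiver of $Q$ on the thick vertices. In an admissible setting, each connected component of the complement of a thin vertex is joined to that vertex by exactly one arrow in each direction. Apply this to $*$. We find that one vertex $s$ of $K$ has two incoming arrows in $Q$, and all other vertices of $K$ have one. Likewise one vertex $t$ of $K$ has two outgoing arrows, and all others have one.

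By \eqref{simple}, the successor of a vertex $v\neq t$ of $K$ has dimension at least $\alpha(v)$. So has the predecessor of a vertex $v\neq s$ of $K$. It follows that a shortest path $T$ from $s$ to $t$ lies in $K$, and that its vertices have a common dimension $d$. It also follows that the rest of $K$ consists of at most two paths from $t$ to $s$, which we call \emph{returns}. The inner vertices of a return have a common dimension $b\leq d$. If there are no inner vertices, we put $b=d$. The arrows that leave $t$ or enter $s$ and do not belong to a return join $K$ to thin vertices.

\emph{Step 2: three cases.} Suppose that there are two returns. Then $K=Q$, and $s$ has three incoming arrows in $Q^+$. A thick vertex of an admissible setting has at most two, so $d=2$. If $s\neq t$, the returns form a fork in $Q^+$. Hence $s=t$ and $(Q,\alpha)$ is of type $\IV$.

Suppose that there is one return, so that there are arrows $x\to s$ and $t\to y$ with $x,y$ thin. We can go from $x$ to $y$ through $T$ once, or twice by using the return. Both paths are quasiprimitive if $x\neq y$, so $x=y$. Inequality \eqref{simple} at $s$ gives $b\in\{d-1,d\}$. Apply the operation $Q\mapsto Q^+$ a total of $b-1$ times. We obtain a local setting that contains $K$, with dimensions lowered by $b-1$, and arrows $t\to *\to s$ through a thin vertex.
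\begin{itemize}
\item If $b=d$, all of $K$ has become thin. The return and $t\to *\to s$ form a fork unless $s=t$. So $K$ and $x$ form a block of type $\II$ in $Q$.
\item If $b=d-1$, the inner vertices of the return have become thin and $T$ has dimension $2$. Let $l$ and $l'$ be the first and the last inner vertex. The paths $l'\to T\to l$ and $l'\to T\to *\to T\to l$ form a fork unless $l=l'$. So $K$ and $x$ form a block of type $\III$ in $Q$.
\end{itemize}

Suppose that there is no return. Then $K=T$, and there are arrows $x_1\to s$, $x_2\to s$, $t\to y_1$, $t\to y_2$ with all $x_i,y_j$ thin. By \eqref{simple}, $d=2$.

\emph{Step 3: the thin part.} Assume that $(Q,\alpha)$ is not of type $\IV$. Form a quiver $Q'$ on the thin vertices as follows. Keep the arrows between thin vertices, delete each $K$ with one return, and replace each $K$ without return by four arrows $x_i\to y_j$. Then $Q'$ is strongly connected. A path in $Q'$ without repeated vertices uses at most two of any such four arrows, so it lifts to a quasiprimitive path in $Q$. Hence $(Q',\mathbf 1)$ has no fork.

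A strongly connected quiver is built from one vertex by successively attaching paths whose end points are old and whose inner vertices are new. An attached path with distinct end points would give a fork. So $(Q',\mathbf 1)$ is built by connected sums from blocks $\I_r$. In particular, every circuit of the underlying graph of $Q'$ is one of these oriented cycles.

Consider four arrows $x_i\to y_j$ as above. If $x_1=x_2$ or $y_1=y_2$, they come in parallel pairs and must be loops. Then $Q$ has a summand $\E_r$, which is excluded. So $x_1\neq x_2$ and $y_1\neq y_2$. If $\{x_1,x_2\}\neq\{y_1,y_2\}$, the four arrows contain a triangle or a quadrilateral that is not oriented, which is impossible. They therefore form two loops and a block $\I_2$ in $Q'$, and correspond to a block $\III_{2,r}$ in $Q$. Putting back the deleted components attaches further blocks in single thin vertices. Thus $(Q,\alpha)$ is admissible.
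\end{proof}

For the third lemma we fix coordinates. A representation of $\II_{d,r}$ consists of matrices $B_1,\dots,B_r$, a vector $\xi\in F$ and a covector $\eta\in F^*$. Here $F=\CC^d$ is the space at the vertex adjacent to the thin one, and $P=B_r\cdots B_1$ acts on $F$. By Theorem \ref{lbp} and the Cayley-Hamilton identity, the invariants are generated by the $d$ coefficients of the characteristic polynomial of $P$ and by the $\eta P^k\xi$ with $0\leq k<d$. For $\kappa\in\{0,1\}$, define $Y_\kappa$ by the $2d$ equations
$$\det(z-P)=z^d\ \text{ in }\CC[z],\qquad \eta\xi=\kappa,\qquad \eta P^k\xi=0\quad(1\leq k<d).$$
Then $Y_0=\Null(\II_{d,r})$.

If $\eta\xi=1$, the decomposition $F=\CC\xi\oplus\ker\eta$ turns $(B_1,\dots,B_r)$ into a representation of $\III_{d,r}$, for $r\geq2$. The group $\GL_d$ is transitive on such pairs $(\xi,\eta)$, with stabilizer $\GL_{d-1}$. Hence $\iss(\III_{d,r})$ is the subscheme $\eta\xi=1$ of $\iss(\II_{d,r})$, and
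\begin{equation}\label{induced}
\{\eta\xi=1\}=\GL_d\times^{\GL_{d-1}}\rep(\III_{d,r}),\qquad Y_1=\GL_d\times^{\GL_{d-1}}\Null(\III_{d,r}).
\end{equation}
A representation of $\IV_{r,s}$ gives two $2\times2$ matrices $P$ and $P'$, the products along the two cycles starting at the common vertex. The invariants are generated by $\tr P$, $\det P$, $\tr P'$, $\det P'$ and $\tr PP'$.

\begin{lemma}\label{blocks}
Every block is cofree, and its quotient is an affine space. The components of $Y_\kappa$ are described by their general points as follows, where $a=\dim\CC[P]\xi$.
\begin{enumerate}
\item[(a)] $P$ has Jordan type $(d)$ and exactly one $B_i$ is singular. There is one component for each $i$ and each $a$ with $\kappa\leq a\leq d$.
\item[(b)] $P$ has Jordan type $(d-1,1)$ and exactly two matrices $B_i,B_j$ are singular. There is one component for each $i<j$ and each $a$ with $1\leq a\leq d-1$.
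\end{enumerate}
The nullcone of $\IV_{r,s}$ has $rs$ components with one singular matrix on each cycle. It has $\binom r2s+r\binom s2$ further components, with two singular matrices on one cycle, whose product vanishes, and one on the other. In all cases the singular matrices have corank one.
\end{lemma}
\begin{proof}
The only invariant of $\I_r$ is the product of its arrows, so this case is clear.

Stratify $Y_\kappa$ by the Jordan type $\lambda=(\lambda_1\geq\dots\geq\lambda_c>0)$ of $P$, by $a\leq\lambda_1$, and by the sets $W_e$. The conjugacy class of $P$ has codimension $\sum_i(2i-1)\lambda_i$. The vector $\xi$ ranges over an open subset of $\ker P^a$, which has codimension $\sum_i\max(\lambda_i-a,0)\geq\lambda_1-a$. The covector $\eta$ is subject to $a$ independent affine conditions, and $a=0$ is possible only for $\kappa=0$. By Lemma \ref{products}, each stratum is irreducible, of codimension at least
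\begin{align*}
\sum_i(2i-1)\lambda_i+\lambda_1-\binom c2&=2d+\sum_{i\geq2}(2i-3)\lambda_i-\binom c2\\
&\geq 2d+(c-1)^2-\binom c2=2d+\binom{c-1}2 .
\end{align*}
The codimension equals $2d$ exactly when $\lambda$ is $(d)$ or $(d-1,1)$, $a\geq\lambda_2$, and all $e_i\leq1$. Since $Y_\kappa$ is cut out by $2d$ equations, the closures of these strata are its components. This gives (a) and (b). For $\kappa=0$ it shows that the $2d$ homogeneous generators of the invariants form a regular sequence. So $\II_{d,r}$ is cofree with quotient $\CC^{2d}$. By \eqref{induced} and base change, $\III_{d,r}$ is cofree with quotient $\CC^{2d-1}$.

On the nullcone of $\IV_{r,s}$, the matrices $P$ and $P'$ are nilpotent and linearly dependent. The pairs with both non-zero form an irreducible set of codimension $5$. The pairs with exactly one zero form two irreducible sets of codimension $6$, and the pair $(0,0)$ has codimension $8$. By Lemma \ref{products}, all strata of the nullcone have codimension at least $5$, with equality exactly in the listed cases. We conclude as before.
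\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{blocks} shows that (5) implies (4), because the quotient map of a connected sum is a product. Assume (4). The space of generating pairs $(V,u)$ is flat over $\iss(Q,\alpha)$, and hence so is its quotient by the free action of $\GL(\alpha)$. This gives (1), which implies (2). Each $A_{wv}$ is a direct summand of a sum of copies of $\CC[\rep(Q,\alpha)]$, so (4) also implies (3).

Finally, assume (2) or (3). The same condition then holds on a neighborhood of $p$, and every local setting of $(Q,\alpha)$ occurs there up to thin loops. By Lemma \ref{obstruction}, none of them contains a fork or has a summand $\E_r$. Lemma \ref{classification} gives (5).
\end{proof}

\begin{remark}\label{errors}
The formula of \cite[Theorem 4]{BSV} has $\Null(Q,\alpha)$ in place of $\Null^\gamma$. To see that this matters, take two vertices of dimension $2$, five arrows from the first to the second, one arrow back, and $\gamma=(1,1)$. Setting the last arrow to zero gives a $20$-dimensional subspace of the nullcone. On $\Null^\gamma$ that arrow is non-zero, so the traces of the five $2$-cycles impose independent linear conditions on the other arrows. Hence $\dim\Null^\gamma\leq19$.

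The second and fourth families of \cite[Theorem 5]{BSV} contain a chain of vertices of dimension $d-1$. They are admissible only if this chain is a single vertex. For a direct check, take $d=2$ and a chain of two vertices in the fourth family. This setting is a $2$-cycle with dimensions $(2,1)$ and a $3$-cycle with dimensions $(2,1,1)$, glued in the thick vertex. Its representation space has dimension $9$. Let the trace of the $2$-cycle and the arrow between the two thin vertices of the $3$-cycle vanish. This gives a $7$-dimensional subset of the nullcone, whereas cofreeness requires dimension $\dim\GL(\alpha)-1=6$.
\end{remark}

\begin{remark}
Without smoothness, (3) does not imply (1). The order $A=\CC[t]+tM_2(\CC[t])$ is free, and $A/tA=\CC\oplus J$ with $\dim J=3$ and $J^2=0$. Every plane in $J$ gives a point of the fiber over $0$, which therefore has dimension $2$. We do not know whether (1) implies (3) for arbitrary orders.
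\end{remark}

\section{Maximal Orders and the Flat Locus}\label{max}

Since $\BS(A)$ is smooth, the flat locus lies in the smooth locus of $X$. In this section we show that equality can be reached by enlarging the order.

\begin{theorem}\label{over}
Every maximal $C$-order $A'$ that contains a smooth $C$-order $A$ is smooth.
\end{theorem}
\begin{proof}
Put $R=\trep_nA$. The elements of $A'$ are equivariant rational maps from $R$ to $M_n(\CC)$. Let $R'$ be the open set on which they are all regular. As $R$ is smooth and affine, the complement of $R'$ is a divisor, and $R'$ is affine. Choose $0\neq c\in C$ with $A'[1/c]=A[1/c]$. Then $R'$ contains the set $c\neq0$.

We claim that, for each prime divisor $D$ of $X$, the set $R'$ meets a prime divisor of $R$ that dominates $D$. This is clear if $A$ is Azumaya at the generic point of $D$, because $A'=A$ there. So assume that it is not. The module $A$ is free at a general point $p$ of $D$, so the local setting of $p$ is admissible. In the local model, the points with the same setting as $p$ come from the fixed subspace of $\GL(\alpha)$. Each block contributes to their codimension the dimension of its quotient minus its number of loops. This is $0$ for $\I_1$, it is $1$ for $\I_r$ with $r\geq2$, and it is at least $3$ for all other blocks. So the setting of $p$ is $\I_r$ with $r\geq2$, up to thin loops.

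Let $O$ be the strict henselization of $C$ at the generic point of $D$. By Theorem \ref{slice},
$$R_O=\GL_n\times^{(\CC^*)^r}\{a_1\cdots a_r=\varpi\},$$
where $\varpi$ is a uniformizer of $O$. The residue field of $O$ is algebraically closed of characteristic zero, so its fraction field has trivial Brauer group and splits $\Sigma$. The order $A'\otimes O$ preserves a lattice, which gives a trace preserving map $\phi:A'\to M_n(O)$. Its restriction to $A$ is an $O$-point of $R_O$. As $\varpi$ is a uniformizer, all but one of the $a_i$ are units at this point, say all but $a_1$. The open set $a_2\cdots a_r\neq0$ is a $\PGL_n$-torsor over $O$, so it is the orbit of this point. On it, an element $x\in A'$ is the regular map $g\mapsto g\phi(x)g^{-1}$. This open set meets the divisor $a_1=0$, which proves the claim.

An invariant function on $R'$ lies in $C[1/c]$, and by the claim it has no poles on $X$. So $R'$ has quotient $X$. The equivariant maps $R'\to M_n(\CC)$ then form a $C$-order between $A'$ and $A[1/c]$. By maximality this order is $A'$.

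Now let $\psi\in R'$ be a point whose orbit is closed in $R'$. Its stabilizer is reductive by Matsushima's theorem, and it is the unit group of the commutant of $\psi(A)$. So this commutant is semisimple. The stabilizer is thus a group $\GL(\alpha')$ acting on $\CC^n=\bigoplus_v\CC^{\alpha'(v)}\otimes\CC^{\gamma'(v)}$. As in Section \ref{local}, the normal space to the orbit agrees with some $\rep(Q',\alpha')$ up to trivial summands. Apply Luna's slice theorem to $R'$. It shows that, up to polynomial variables, $A'$ is \'etale locally isomorphic to $A(Q',\alpha',\gamma')$ near the image of $\psi$. The latter algebra has a smooth scheme of trace preserving representations. Every point of $X$ is the image of such a $\psi$, so $A'$ is smooth.
\end{proof}

\begin{lemma}\label{balanced}
Let $A$ be smooth and maximal. If the local setting of a point is $\I_r$ up to thin loops, then $\gamma$ is constant.
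\end{lemma}
\begin{proof}
Let $r\geq2$. In the local model, the simple factors have dimensions $\gamma(1),\dots,\gamma(r)$ all along the divisor where the product of the arrows vanishes. So the same holds at a general point of some prime divisor $D$ of $X$. The localization of $A$ at $D$ is a maximal order over a discrete valuation ring, so it is simple modulo its radical \cite[Theorem 18.3]{Reiner}. Hence all simple modules over a general point of $D$ have the same dimension.
\end{proof}

\begin{theorem}\label{maximal}
Let $A$ be smooth and maximal. Then the flat locus of $\pi$ is the smooth locus of $X$, and $A$ is locally free there. Up to thin loops, the local data of a smooth point of $X$ are
\begin{itemize}
\item either $\I_r$, with $r$ dividing $n$ and $\gamma$ constant equal to $n/r$;
\item or $\IV_{1,1}$, with $n$ even and $\gamma=n/2$.
\end{itemize}
\end{theorem}
\begin{proof}
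We first show that no local setting has a connected summand of type $\II$, $\III$ or $\E$, or equals $\IV_{r,s}$ with $r\geq2$. In each of these cases we choose a path of thick vertices $w_1\to\dots\to w_m$.
\begin{itemize}
\item For $\II_{d,1}$, take the thick vertex.
\item For $\II_{d,r}$ and $\IV_{r,s}$ with $r\geq2$, take the vertices of the $r$-cycle that have only one incoming arrow.
\item For $\III_{d,r}$ and $\E_r$, take the $r-1$ vertices of the cycle that were left unchanged.
\end{itemize}
By Theorem \ref{lbp}, $\beta=\alpha-\sum_i\varepsilon_{w_i}$ is the dimension vector of a simple representation $V$. By \eqref{arrows}, the local setting of $V\oplus\bigoplus_iS_{w_i}$ is the cycle $*\to w_1\to\dots\to w_m\to *$ of type $\I_{m+1}$, up to thin loops. Here $\gamma'(*)=\sum_v\beta(v)\gamma(v)>\gamma(w_1)$. This contradicts Lemma \ref{balanced}.

A maximal order is reflexive. So by Lemma \ref{obstruction} no fork occurs at a smooth point of $X$. By Lemma \ref{classification}, the local setting of every smooth point is admissible. Theorem \ref{main} now gives the first assertion.

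It remains to exclude a connected sum of blocks of type $\I$ that contains $\I_r$ and $\I_{r'}$ with $r,r'\geq2$. Deleting the arrows of the first block cuts the quiver into $r$ strongly connected pieces. Take a simple representation of dimension vector $\mathbf 1$ on each piece. Their sum has local setting $\I_r$, up to thin loops. By Lemma \ref{balanced}, the sum of $\gamma$ over each piece is $n/r$. In the same way the second block gives pieces of weight $n/r'$. Take the piece of the first kind that contains the second block, and the piece of the second kind that contains the first block. Together they cover the quiver, and they overlap. So $n<n/r+n/r'$, which is absurd.
\end{proof}

\begin{cor}
Suppose that $\Sigma$ contains a smooth $C$-order. Then it contains one whose Brauer-Severi fibration is flat over the whole smooth locus of $X$. If $X$ is smooth, the ramification divisor of $\Sigma$ is \'etale locally either smooth, or the product of the cone $x^2=yz$ with a smooth variety.
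\end{cor}
\begin{proof}
Take a maximal order containing the given one, and apply Theorems \ref{over} and \ref{maximal}. For $\I_r$ the non-Azumaya locus is empty or a smooth divisor. For $\IV_{1,1}$, let $P_0$ and $P_0'$ be the traceless parts of the two matrices. They fail to generate $M_2(\CC)$ exactly when $(\tr P_0P_0')^2=4\det P_0\det P_0'$, and the three invariants in this equation are part of a coordinate system.
\end{proof}

For surfaces only the smooth case can occur, and we recover the obstruction to smooth models found in \cite{LBmodels}.

\section{The Fibers over the Flat Locus}\label{fib}

We now describe the fibers over all flat points. For $\alpha=\mathbf 1$ the components were found in \cite{BSV}. The $d+1$ components of the nullcone of $\II_{d,1}$ appear in \cite{NO}, and the variety $Y_1$ for $r=1$ is studied, in another language, in \cite{CE}.

\begin{theorem}\label{fibers}
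Let $p$ lie in the flat locus. Then $\pi^{-1}(p)$ is a local complete intersection of pure dimension $n-1$. Its irreducible components correspond bijectively to the choices of one component of the nullcone of each block of the local setting. The multiplicity of a component is the product of the multiplicities of the chosen ones, which are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{block}&\text{number of components}&\text{multiplicity}\\ \hline
\I_r& r&1\\ \hline
\II_{d,r}& r\ \text{ for each }0\leq a\leq d&\binom da\\
&\binom r2\ \text{ for each }1\leq a\leq d-1&\binom da\\ \hline
\III_{d,r}& r\ \text{ for each }1\leq a\leq d&\binom{d-1}{a-1}\\
&\binom r2\ \text{ for each }1\leq a\leq d-1&\binom da\\ \hline
\IV_{r,s}& rs(r+s)/2&2
\end{array}$$
In particular, $\pi^{-1}(p)$ is reduced if and only if $\alpha=\mathbf 1$.
\end{theorem}

For a smooth maximal order over a smooth variety, a fiber is therefore either reduced with $r$ components, where $r$ divides $n$, or irreducible of multiplicity two. We compute the multiplicities by deforming each nullcone to a reduced fiber and counting subrepresentations.

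\begin{lemma}\label{specialize}
Let $\Lambda$ and finitely many $\Lambda_j$ be affine spaces of the same dimension. Let $\Lambda_j\to\Lambda$ be finite of degree $m_j$, with $0$ the only point over $0$. Let $\cY\to\Lambda$ and $\cY_j\to\Lambda_j$ be flat, with generically reduced total spaces of the same pure dimension, and let $f_j:\cY_j\to\cY$ be proper maps over $\Lambda$. Assume that
\begin{itemize}
\item the fiber of each $\cY_j$ over $0\in\Lambda_j$ is generically reduced;
\item a general point of each component of $\cY$ has exactly one preimage in $\coprod_j\cY_j$.
\end{itemize}
Let $y$ be a general point of a component of the fiber of $\cY$ over $0$. Then each $f_j^{-1}(y)$ is finite, and the multiplicity of this component is $\sum_jm_j\,\#f_j^{-1}(y)$.
\end{lemma}
\begin{proof}
All the fibers over $0$ have the same pure dimension, which gives the finiteness. We have $\sum_jf_{j*}[\cY_j]=[\cY]$. Apply the refined Gysin map of $\{0\}\to\Lambda$, which commutes with proper push-forward \cite[Theorem 6.2]{Fulton}. By flatness, it sends $[\cY]$ to the cycle of its fiber, and $[\cY_j]$ to $m_j$ times the cycle of its fiber over $0\in\Lambda_j$. The top Chow group of the fiber of $\cY$ is free on its components, so we may compare coefficients. In characteristic zero the degree of a generically finite map is the number of points in a general fiber.
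\end{proof}

\begin{lemma}\label{extend}
Consider a representation $(B_1,\dots,B_r)$ of $Z(d,r)$ with at most two singular matrices. Let $U\subset U'$ be subspaces of dimensions $j$ and $j+1$ that are stable under $P=B_r\cdots B_1$. Then they extend to nested subrepresentations of dimension vectors $j\mathbf 1$ and $(j+1)\mathbf 1$. The extension is unique if at most one matrix is singular, or if there are only finitely many extensions.
\end{lemma}
\begin{proof}
Invertible matrices transport subspaces, so we may assume that $r\leq2$, and $r=1$ if at most one matrix is singular. For $r=1$ there is nothing to do. For $r=2$ we must choose $U_1$ of dimension $j$, and then $U_1'$ of dimension $j+1$, with
$$B_1U\subseteq U_1\subseteq B_2^{-1}U,\qquad U_1+B_1U'\subseteq U_1'\subseteq B_2^{-1}U'.$$
Each choice ranges over a non-empty Grassmannian, and a finite Grassmannian is a point.
\end{proof}

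\begin{proof}[Proof of Theorem \ref{fibers}]
The fiber is a local complete intersection of pure dimension $n-1$, because $\pi$ is a flat map between smooth varieties near it. The nullcone of the local setting is the product of the nullcones of its blocks. By Lemma \ref{blocks}, at a general point of each component the incoming arrows span a subspace of codimension at most one at every vertex. So $\Null^\gamma$ is dense in the nullcone, and Theorem \ref{dimension} reduces everything to single blocks. The numbers of components are given by Lemma \ref{blocks}, and the block $\I_r$ is clear. The last assertion follows from the table, since a generically reduced local complete intersection is reduced. It remains to find the multiplicities.

\emph{Types $\II$ and $\III$: the deformation.} By \eqref{induced} we must treat $Y_\kappa$ for $\kappa=0,1$. Let $\cY\subseteq\rep(\II_{d,r})$ be defined by
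$$\det P=0,\qquad\eta\xi=\kappa,\qquad\eta P^k\xi=0\quad(1\leq k<d).$$
It is flat over the space $\Lambda=\CC^{d-1}$ of monic polynomials $\det(z-P)/z$, and its fiber over the origin $z^{d-1}$ is $Y_\kappa$. It has pure dimension $rd^2+d-1$.

For $0\leq j\leq d-1$, let $\cY_j$ parametrize representations of $\II_{d,r}$ with $\eta\xi=\kappa$, together with nested subrepresentations of the cycle, of dimension vectors $j\mathbf 1$ and $(j+1)\mathbf 1$. Their spaces $U\subset U'\subseteq F$ are required to satisfy
$$\xi\in U',\qquad \eta(U)=0,\qquad PU'\subseteq U .$$
Forgetting the subrepresentations gives a proper map $f_j:\cY_j\to\cY$. The characteristic polynomials of $P$ on $U$ and on $F/U'$ give a map from $\cY_j$ to $\Lambda_j=\CC^j\times\CC^{d-1-j}$. Multiplication of polynomials $\Lambda_j\to\Lambda$ is finite of degree $\binom{d-1}j$.

In bases adapted to the flags, the $B_i$ are block triangular, with diagonal blocks of sizes $j$, $1$ and $d-1-j$. Let $b_i$ be the middle block. Locally over the variety of flags, $\cY_j$ is the product of a smooth variety with
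$$\{b_1\cdots b_r=0\}\times\{\xi_{j+1}\eta_{j+1}=\kappa\}\times M_j(\CC)^r\times M_{d-1-j}(\CC)^r .$$
So it is reduced. Its dimension is $rd^2+(j+1)+(d-j)-2=\dim\cY$.

For $k\geq1$, consider the map $M_k(\CC)^r\to\CC^k$ given by the characteristic polynomial of the product. By Lemma \ref{products}, the tuples whose product is nilpotent with $c$ Jordan blocks have codimension at least $k+c(c-1)-\binom c2=k+\binom c2$. So this map is flat. At a general point of each component of its zero fiber, the product is regular nilpotent and only one matrix is singular, so the map is smooth there. Hence $\cY_j\to\Lambda_j$ is flat, with generically reduced fiber over $0$.

Over a general point of $\Lambda$, the matrix $P$ has distinct eigenvalues. Index an eigenbasis so that $0$ labels the kernel. The equations on $\xi$ and $\eta$ become $\xi_0\eta_0=\kappa$ and $\xi_i\eta_i=0$ for $i\neq0$. They define a reduced scheme. At a general point of each component of the fiber of $\cY$ only one $B_i$ is singular, so $\mu$ is smooth there. Hence $\cY$ is generically reduced. At such a point exactly one of $\xi_i,\eta_i$ vanishes for each $i\neq0$. Then $U$ must be spanned by the eigenvectors with $i\neq0$ and $\xi_i\neq0$, and $U'=U+\ker P$. By Lemma \ref{extend}, the point has exactly one preimage. So Lemma \ref{specialize} applies.

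\emph{Types $\II$ and $\III$: the count.} Take a general point of a component of $Y_\kappa$. Let $U_\xi=\CC[P]\xi$, of dimension $a$. Let $U_\eta$ be the largest $P$-stable subspace of $\ker\eta$, of dimension $b$. Then $PU_\xi\subseteq U_\eta$, and $P$ has at most one Jordan block on each of $U_\xi$ and $F/U_\eta$. The covector $\eta$ is general on $F/U_\xi$ if $\kappa=0$, and general up to scaling on $F/PU_\xi$ if $\kappa=1$. So $d-b$ is the size of the largest Jordan block of the respective quotient.

In case (a) of Lemma \ref{blocks}, this gives $b=a-\kappa$. In case (b), the vector $\xi$ is general in $\ker P^a$. The two quotients then have Jordan types $(d-a)$ and $(d-a,1)$, so $b=a$.

By Lemmas \ref{specialize} and \ref{extend}, the preimages of our point in $\cY_j$ correspond to the $P$-stable pairs $U\subset U'$ of dimensions $j$ and $j+1$ with $U\subseteq U_\eta$ and $U_\xi\subseteq U'$. These inclusions force $a-1\leq j\leq b$. If $j=a-1$, the only pair is $PU_\xi\subset U_\xi$. If $j=b$, the only pair has $U=U_\eta$, with $U'/U$ the kernel of $P$ on $F/U_\eta$; here $\xi\in U'$ because $P\xi\in U_\eta$. As $b\leq a$, there is exactly one pair for each $j$ in the range $0\leq j\leq d-1$ with $a-1\leq j\leq b$. The multiplicity is therefore
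$$\binom{d-1}{a-1}+\binom{d-1}{a}=\binom da\quad\text{if }b=a,\qquad\qquad\binom{d-1}{a-1}\quad\text{if }b=a-1 .$$

\emph{Type $\IV$.} Let $\cY$ be the preimage of the line
$$\Lambda:\quad\tr P=\tr P'=0,\qquad\det P=\det P'=-\tau,\qquad\tr PP'=2\tau .$$
Let $\Lambda_1\to\Lambda$ be the double cover $\tau=z^2$. Let $\cY_1$ parametrize representations with a subrepresentation of dimension vector $\mathbf 1$, such that $P$ and $P'$ both act by $z$ on its line at the common vertex, and by $-z$ on the quotient. In adapted bases, the four diagonal entries of $P$ and $P'$ are squarefree monomials in disjoint sets of coordinates. So $\cY_1\to\Lambda_1$ is flat with reduced fibers. Both $\cY$ and $\cY_1$ have dimension $4(r+s)-4$.

For $\tau\neq0$ all matrices are invertible. In an eigenbasis of $P$ the equations read
$$P=\begin{pmatrix}z&0\\0&-z\end{pmatrix},\qquad P'=\begin{pmatrix}z&x\\y&-z\end{pmatrix},\qquad xy=0 .$$
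So $\cY$ is generically reduced, and a general point of each component has exactly one preimage in $\cY_1$. Thus Lemma \ref{specialize} applies. At a general point of a component of the nullcone, $P$ and $P'$ are proportional, nilpotent and not both zero. They have exactly one common stable line. By Lemma \ref{extend}, applied to each cycle, this point has exactly one preimage. Its multiplicity is therefore $m_1=2$.
\end{proof}

\end{document}
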